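\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\s{{\mathbf s}}
\def\ep{\epsilon}
\def\ii{{\mathrm i}}

\begin{document}

\title{Exact critical exponents for stable polymers with Riesz self-repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric stable process $X_t$ of index $0<\beta<2$ in $\R^d$, with L\'evy density comparable to $|x|^{-d-\beta}$, is weighted by
$$\exp\Big\{-g\iint_{0\le r<s\le t}|X_s-X_r|^{-\sigma}\,dr\,ds\Big\},$$
the integral being renormalized when it diverges. For $0<\sigma<\min\{\frac32\beta,d,2\}$ and every $g>0$ we determine the partition function and the size of this polymer up to bounded factors. The size exponent is $2/\sigma$ and the susceptibility exponent is $2\beta/\sigma$. Both differ from their mean-field values, and no small parameter is needed. The rescaled paths are tight, and every limit is a pure jump process whose range has dimension $\sigma/2$. The results extend to a large class of heavy-tailed processes and potentials.
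\end{abstract}

\section{Introduction}

Consider a symmetric stable process $X_t$ in $\R^d$, started at the origin, with index $0<\beta<2$. We suppose that its L\'evy measure has a density $j$ on $\{|x|>1\}$ with
\begin{equation}\label{levy}
C^{-1}|x|^{-d-\beta}\le j(x)\le C|x|^{-d-\beta}.
\end{equation}
Rotation invariance is not required. Put
$$\eta(A)=\iint_A|X_s-X_r|^{-\sigma}\,dr\,ds,\qquad [0,t]^k_<=\{0\le s_1<\dots<s_k\le t\}.$$
For $0<\sigma<\min\{\frac32\beta,d\}$, Chen and Rosen \cite{CR} constructed the renormalized Riesz potential $\gamma([0,t]^2_<)$. It equals $\eta([0,t]_<^2)-\E\eta([0,t]_<^2)$ when $\sigma<\beta$, and gives a meaning to this difference when $\sigma\ge\beta$. The self-repelling polymer with coupling constant $g>0$ is the probability measure
\begin{equation}\label{polymer}
dQ_t=\frac{\exp\{-g\gamma([0,t]_<^2)\}}{\E\exp\{-g\gamma([0,t]_<^2)\}}\,d\P .
\end{equation}
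The large deviation theorems of \cite{CR} treat the self-attracting case. The asymptotic behavior of the denominator in (\ref{polymer}) is posed there as an open problem.

For a self-repelling polymer of length $t$ one expects a partition function of order $e^{-\kappa t}t^{p-1}$ and a size of order $t^\nu$. The constant $\kappa$ depends on the details of the model, and its existence is usually shown by subadditivity; see \cite{BCR} for intersection local times of stable processes. The main problem is to find the universal exponents $\nu$ and $p$. (The susceptibility exponent $p$ is normally called $\gamma$, a letter already in use here.) We refer to \cite{dH,MS} for background.

Away from the mean-field regime, exact exponents are known only in special situations, such as dimension one \cite{dH} and the honeycomb lattice \cite{OAI}. Spread-out self-avoiding walks with stable steps have the mean-field exponents $\nu=1/\beta$ and $p=1$ when $d>2\beta$; see Heydenreich \cite{He}. For weakly self-avoiding walks with $2\beta-d$ small and positive, Slade \cite{Sl} computed $p$ to first order in $2\beta-d$, and Lohmann, Slade and Wallace \cite{LSW} found the decay of the critical two-point function.

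For Brownian chains with Riesz repulsion, physicists predict $\nu=2/\sigma$ when $2<\sigma<\min\{4,d\}$; see \cite{PVG,BMPY}. Li and Mueller \cite{LM} proved that for the Coulomb potential in $\R^3$ the size of the Brownian chain lies between $ct(\log t)^{-2/3}$ and $Ct(\log t)^{1/3}$. Schmidt and Sellke \cite{SS} obtained superdiffusive lower bounds for a different class of long-range repulsions.

We find both exponents for the measure (\ref{polymer}), at every coupling. Our assumption is
\begin{equation}\label{range}
0<\sigma<\min\Big\{\frac32\beta,\ d,\ 2\Big\}.
\end{equation}
This includes all cases in which no renormalization is needed, and it is the whole range of $\sigma$ in \cite{CR} if $\beta\le4/3$ or $d\le2$. Let $a_\sigma=\E|X_1|^{-\sigma}$ and
$$\varphi(t)=\frac{a_\sigma\,t^{2-\sigma/\beta}}{(1-\sigma/\beta)(2-\sigma/\beta)}\quad\text{if }\sigma\ne\beta,\qquad \varphi(t)=a_\sigma\,t\log t\quad\text{if }\sigma=\beta .$$
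The first theorem solves the problem of Chen and Rosen in the range (\ref{range}), up to a bounded factor.

\begin{theorem}\label{thZ}
Assume (\ref{range}). For every $g>0$ there is a $\kappa\in\R$ such that
\begin{equation}\label{Zasy}
\E\exp\big\{-g\gamma([0,t]_<^2)\big\}\asymp t^{2\beta/\sigma-1}\,e^{g\varphi(t)-\kappa t},\qquad t\ge1 .
\end{equation}
In particular, if $\sigma<\beta$ then $\E\exp\{-g\eta([0,t]_<^2)\}\asymp t^{2\beta/\sigma-1}e^{-\kappa t}$.
\end{theorem}

The second theorem says that the end-to-end distance $|X_t|$ and the diameter $D_t=\sup_{r,s\le t}|X_s-X_r|$ have the exact order $t^{2/\sigma}$.

\begin{theorem}\label{thsize}
Assume (\ref{range}). For $t\ge1$ and $a\ge1$,
\begin{equation}\label{uppertail}
ca^{-\beta}\le Q_t\big\{|X_t|>at^{2/\sigma}\big\}\le Q_t\big\{D_t>at^{2/\sigma}\big\}\le Ca^{-\beta},
\end{equation}
and for $t^{-2/\sigma}\le\ep\le1$,
\begin{equation}\label{lowertail}
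Q_t\big\{|X_t|\le\ep t^{2/\sigma}\big\}\le C\ep^{d/2}.
\end{equation}
\end{theorem}

Thus
$$\nu=\frac2\sigma,\qquad p=\frac{2\beta}\sigma .$$
For example, take the standard Cauchy process in $\R^3$ and the Coulomb potential $\sigma=1$. The repulsion changes the size from $t$ to $t^2$, and the left side of (\ref{Zasy}) is of order $t^{1+2gt/\pi}e^{-\kappa t}$. The relation $p=\beta\nu$ is the form of Fisher's relation predicted for models with long-range steps \cite{FMN,Sak}.

We can also describe the polymer at all intermediate scales. Let $N(\rho)$ be the number of jumps of length greater than $\rho$ before time $t$. Let $M(\rho)$ be the least number of balls of radius $\rho$ that cover $\{X_s:s\le t\}$.

\begin{theorem}\label{thgeom}
Assume (\ref{range}). Let $t\ge 1$, $1\le\rho\le t^{2/\sigma}$ and $n=t\rho^{-\sigma/2}$. Then
$$Q_t\big\{cn\le N(\rho)\le Cn,\ \ cn\le M(\rho)\le Cn\big\}\ge1-Ce^{-cn}.$$
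\end{theorem}

\begin{corollary}\label{corlim}
Assume (\ref{range}). As $t\to\infty$, the laws of $\{t^{-2/\sigma}X_{ts}:0\le s\le1\}$ under $Q_t$ are tight in the Skorokhod $J_1$ topology. Under every subsequential limit, almost surely, the path is the absolutely convergent sum of its jumps and its range has box dimension $\sigma/2$.
\end{corollary}

The proofs use neither self-similarity nor the exact form of the potential, and so they also establish universality.

\begin{theorem}\label{thuniv}
Let $X$ be any L\'evy process satisfying (\ref{levy}) for some $\beta\in(0,\infty)$. Let $V$ be even, with $V(x)\asymp(1+|x|)^{-\sigma}$ and $0<\sigma<\min\{2\beta,d,2\}$, and put $H_t=\iint_{[0,t]^2_<}V(X_s-X_r)\,dr\,ds$. Then there is a $\kappa$ with
$$\E e^{-H_t}\asymp t^{2\beta/\sigma-1}e^{-\kappa t},\qquad t\ge1,$$
and the conclusions of Theorems \ref{thsize} and \ref{thgeom} and Corollary \ref{corlim} hold for the measures $dQ_t=e^{-H_t}d\P/\E e^{-H_t}$.
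\end{theorem}

This covers continuous time random walks with polynomial tails, including walks of finite variance. For the remaining values of $\sigma$ in the stable model (\ref{polymer}) we have a weaker result.

\begin{theorem}\label{threst}
If $2\le\sigma<\min\{\frac32\beta,d\}$, then there are $\kappa\in\R$ and $c>0$ such that, as $t\to\infty$,
$$\log\E\exp\big\{-g\gamma([0,t]_<^2)\big\}=g\varphi(t)-\kappa t+O(\log t)$$
and $Q_t\{D_t\le c(t^2/\log t)^{1/\sigma}\}\to0$.
\end{theorem}

We do not identify the exponents when $\sigma\ge2$, and the method does not apply to Brownian motion. Nor do we prove that the ratio of the two sides of (\ref{Zasy}) converges, or that the limit in Corollary \ref{corlim} is unique.

Here is the idea of the proof. Write $Z(t)$ for the partition function. Two chains of total length $t$, joined by a jump longer than $\rho=t^{2/\sigma}$, have bounded mean interaction. The expected number of such jumps is therefore comparable to $t^{-2\beta/\sigma}(Z*Z)(t)/Z(t)$. We show that this number is of order one. The upper bound comes from a self-improving inequality for its factorial moments. The lower bound holds because a stretch without long jumps has small diameter, and hence large energy. The resulting relation $Z*Z\asymp t^{2\beta/\sigma}Z$ determines $Z$ on average. To get a pointwise estimate we resample many pieces of the chain and deduce that the Fourier transform of $Z$ decays.

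The balance $t^2\rho^{-\sigma}\approx1$ is the one behind the predictions of \cite{PVG,BMPY}. Gluing by long bonds has been used by Hutchcroft \cite{Hu1,Hu2} to obtain non-perturbative estimates in long-range percolation, and Lemma \ref{lemfree} is in that spirit. Bounding a characteristic function by conditioning goes back to Dobrushin and Tirozzi \cite{DT}.

\medskip
Outline: Section \ref{sec2} puts the models in a common framework and gives a formula for cutting the path at its jumps. Section \ref{sec3} bounds the moments of the number of jumps and proves Theorem \ref{threst}. Theorems \ref{thsize} and \ref{thgeom} are proved in Section \ref{sec4}, Theorem \ref{thZ} in Section \ref{sec5}, and Corollary \ref{corlim} in Section \ref{sec6}. Theorem \ref{thuniv} is proved along with them. The Appendix contains an elementary local limit estimate.

\medskip
Conventions: The letters $c,C$ denote positive constants that depend only on the model and may change from line to line. We write $f\asymp f'$ if $cf'\le f\le Cf'$. Convolutions of functions on $[0,\infty)$ are $(f*f')(t)=\int_0^tf(u)f'(t-u)\,du$. Expectation under $Q_t$ is $E_t$. Throughout, $p=2\beta/\sigma$ and $h(x)=x+x^p$. For $\rho\ge1$,
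$$j_\rho(x)=j(x)1_{\{|x|>\rho\}},\qquad \Pi_\rho=\int j_\rho(x)\,dx\asymp\rho^{-\beta}.$$
A $\rho$-jump is a jump of length greater than $\rho$. When $t$ and $\rho$ are given we write
$$m=\rho^{\sigma/2},\qquad n=t/m .$$

\section{Renormalization and the cutting formula}\label{sec2}

From now on we use only the following hypotheses.
\begin{itemize}
\item[(H1)] $X$ is a L\'evy process satisfying (\ref{levy}) for some $\beta>0$.
\item[(H2)] $V$ is even and $c(1+|x|)^{-\sigma}\le V(x)\le C|x|^{-\sigma}$, where $0<\sigma<\min\{2\beta,d\}$. In particular $p>1$.
\item[(H3)] There are constants $c_R$ such that, for each $t$, the limit
$$H_t=\lim_{R\to\infty}\bigg(\iint_{[0,t]^2_<}(V\wedge R)(X_s-X_r)\,dr\,ds-c_Rt\bigg)$$
exists in probability, and $\sup_{t\le T}\E(|H_t|+e^{-2H_t})<\infty$ for each $T$.
\end{itemize}
We take a jointly measurable version of $H$. Let $W_t$ be the measure $e^{-H_t}d\P$ on paths of duration $t$, let $Z(t)$ be its total mass, and let $Q_t=W_t/Z(t)$. By (H3) and Jensen's inequality, $Z$ and $1/Z$ are bounded on bounded intervals.

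The hypotheses clearly hold in the setting of Theorem \ref{thuniv}. We check them for the stable model.

\begin{lemma}\label{lemren}
Let $X$ be stable as in the Introduction and let $0<\sigma<\min\{\frac32\beta,d\}$. Then (H1)--(H3) hold with $V(x)=g|x|^{-\sigma}$ and $H_t=g\gamma([0,t]_<^2)+g\varphi(t)$.
\end{lemma}

\begin{proof}
Only (H3) needs proof. Put $q=\sigma/\beta<3/2$ and
$$A_l^k=\Big[\frac{2l}{2^{k+1}}t,\frac{2l+1}{2^{k+1}}t\Big)\times\Big[\frac{2l+1}{2^{k+1}}t,\frac{2l+2}{2^{k+1}}t\Big),\qquad0\le l<2^k .$$
We recall from \cite[Section 2]{CR} that for fixed $k$ the variables $\eta(A^k_l)$ are i.i.d., that $b_k:=2^{k/2}\|\eta(A_0^k)\|_2\le Ct^{2-q}2^{-k(3/2-q)}$, and that by definition
$$\gamma([0,t]_<^2)=\sum_{k\ge0}S_k,\qquad S_k=\sum_l\big(\eta(A_l^k)-\E\eta(A_l^k)\big).$$

Let $\eta_R(A)=\iint_A(V\wedge R)(X_s-X_r)\,dr\,ds$, which increases to $g\eta(A)$. By dominated convergence,
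$$\big\|g\gamma([0,t]^2_<)-\eta_R([0,t]^2_<)+\E\eta_R([0,t]^2_<)\big\|_2\le\sum_k2^{k/2}\|(g\eta-\eta_R)(A_0^k)\|_2\to0 .$$
Next, $v_R(u)=\E(V\wedge R)(X_u)$ increases to $ga_\sigma u^{-q}$. Hence
$$\E\eta_R([0,t]_<^2)-t\int_0^1v_R(u)\,du=t\int_1^tv_R(u)\,du-\int_0^tuv_R(u)\,du$$
converges to $g\varphi(t)$ plus a constant multiple of $t$. This gives the limit in (H3).

A nonnegative random variable $Y$ satisfies $\E e^{-\lambda(Y-\E Y)}\le e^{\lambda^2\E Y^2/2}$ for $\lambda\ge0$, because $e^{-y}\le1-y+y^2/2$ for $y\ge0$. So $\E e^{-\lambda S_k}\le e^{\lambda^2b_k^2/2}$. Let $b=\sum b_k\le Ct^{2-q}$. H\"older's inequality with exponents $b/b_k$ and Fatou's lemma give $\E e^{-\lambda\gamma([0,t]^2_<)}\le e^{\lambda^2b^2/2}$. Also $\|\gamma([0,t]_<^2)\|_2\le b$. The moment bound in (H3) follows.
\end{proof}

Theorem \ref{thZ} is therefore the statement $Z(t)\asymp t^{p-1}e^{-\kappa t}$. We shall prove this, and the conclusions of Theorems \ref{thsize} and \ref{thgeom} and Corollary \ref{corlim}, under (H1)--(H3) and $\sigma<2$. That also proves Theorem \ref{thuniv}.

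Given $\s\in[0,t]^k_<$, set $s_0=0$, $s_{k+1}=t$ and $u_i=s_{i+1}-s_i$. Cutting the path at the times $\s$ produces the pieces
$$Y_i(u)=X_{s_i+u}-X_{s_i},\qquad0\le u<u_i,\quad0\le i\le k,$$
and the jumps $x_i=\Delta X_{s_i}$, $1\le i\le k$. These data determine the path on $[0,t)$. The interaction between different pieces is
$$I(\s)=\sum_{0\le i<l\le k}\int_{s_i}^{s_{i+1}}\!\!\int_{s_l}^{s_{l+1}}V(X_u-X_v)\,du\,dv\ \ge0 .$$
Let ${\cal J}_\rho^k$ be the set of $\s\in[0,t]^k_<$ all of whose coordinates are times of $\rho$-jumps. It has $\binom{N(\rho)}k$ elements.

\begin{lemma}\label{lemcut}
Let $\rho\ge1$, $k\ge1$, and let $G\ge0$ be a measurable function of the pieces and the jumps. Then
\begin{equation}\label{cut}
\int\sum_{\s\in{\cal J}^k_\rho}G\,dW_t=\int_{[0,t]_<^k}d\s\int\prod_{i=0}^kW_{u_i}(dY_i)\int\prod_{i=1}^kj_\rho(x_i)\,dx_i\ Ge^{-I(\s)} .
\end{equation}
Moreover
\begin{equation}\label{cut2}
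E_t\sum_{\s\in{\cal J}_\rho^k}e^{I(\s)}=\Pi_\rho^k\,\frac{Z^{*(k+1)}(t)}{Z(t)},\qquad
E_t\int_{[0,t]^k_<}e^{I(\s)}\,d\s=\frac{Z^{*(k+1)}(t)}{Z(t)},
\end{equation}
and both $Z(t)$ and $\E e^{-2H_t}$ are submultiplicative in $t$.
\end{lemma}

\begin{proof}
With $\P$ in place of each $W$, and without the factor $e^{-I(\s)}$, (\ref{cut}) is the multivariate Mecke formula \cite[Theorem 4.4]{LP} for the Poisson process of $\rho$-jumps. Its two sides describe one finite measure on pairs $(\s,X)$. Under this measure the law of $X$ is absolutely continuous with respect to $\P$, and given $\s$ the pieces are independent copies of $X$.

The identity
\begin{equation}\label{add}
H_t=\sum_{i=0}^kH_{u_i}(Y_i)+I(\s)
\end{equation}
holds for every path if $H$ and $I$ are replaced by their truncations at level $R$. By the preceding description we may let $R\to\infty$ in measure. So (\ref{add}) holds almost everywhere, with all terms finite. This proves (\ref{cut}), and $G=e^{I(\s)}$ gives the first identity in (\ref{cut2}). In the same way (\ref{add}) holds almost surely for each deterministic $\s$, which gives the remaining assertions.
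\end{proof}

\section{High moments of the number of jumps}\label{sec3}

This section does not require $\sigma<2$. We first show that a long jump decouples two pieces. Since $\sigma<d$, splitting the integral according to whether $|x+y|\le\rho$ gives
$$\sup_y\int j_\rho(x)V(x+y)\,dx\le C\rho^{-\beta-\sigma}.$$
So if two fixed pieces of total duration $t$ are joined by a jump $x$ with density $j_\rho/\Pi_\rho$, their interaction $I$ has mean at most $Ct^2\rho^{-\sigma}$. By Jensen's inequality, uniformly in the two pieces,
\begin{equation}\label{insert}
\int j_\rho(x)e^{-I}\,dx\ge c\rho^{-\beta}\qquad\text{if }\rho\ge t^{2/\sigma}\ge1 .
\end{equation}

\begin{lemma}\label{lemconv}
There is a $C$ such that for all $t>0$ and $k\ge1$,
\begin{equation}\label{conv}
Z^{*(k+1)}(t)\le\big(Ch(t/k)\big)^kZ(t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $T$ and let
$$A=A(T)=\sup_{0<u\le T}\frac{(Z*Z)(u)}{h(u)Z(u)} .$$
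This is finite because $Z$ and $1/Z$ are locally bounded. The constants in this proof do not depend on $T$.

Let $t\le T$. The quantity $Z^{*(k+1)}(t)$ is the integral of $\prod_{i=0}^kZ(u_i)$ over $u_0+\dots+u_k=t$. Since $\sum_{i=1}^k(u_{i-1}+u_i)\le2t$, we have
$$1\le\frac2k\sum_{i=1}^k1_{\{u_{i-1}+u_i\le4t/k\}} .$$
Insert this in the integral. In the $i$th term, integrate first over $u_{i-1}$ with $u=u_{i-1}+u_i$ fixed. The result is $(Z*Z)(u)1_{\{u\le4t/k\}}\le Ah(4t/k)Z(u)$. Therefore
$$Z^{*(k+1)}(t)\le2Ah(4t/k)\,Z^{*k}(t).$$
Iterate, using $h(4t/l)\le(4k/l)^ph(t/k)$ for $l\le k$ and $k^k/k!\le e^k$. We get
\begin{equation}\label{convA}
Z^{*(k+1)}(t)\le\big(CAh(t/k)\big)^kZ(t),\qquad t\le T .
\end{equation}
It remains to bound $A$ uniformly in $T$.

Let $1\le t\le T$ and $\rho=t^{2/\sigma}$, so that $\Pi_\rho\asymp t^{-p}$. By (\ref{cut2}) and (\ref{convA}),
$$Q_t\{N(\rho)\ge k\}\le\big(CA(t^{1-p}k^{-1}+k^{-p})\big)^k .$$
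This is at most $2^{-k}$ once $k$ exceeds a large multiple of $At^{1-p}+A^{1/p}$. On the other hand, (\ref{cut}) with $k=1$ and (\ref{insert}) bound $E_tN(\rho)$ from below. Together these give
$$\frac{(Z*Z)(t)}{h(t)Z(t)}\le CE_tN(\rho)\le C_1\big(1+At^{1-p}+A^{1/p}\big).$$
Choose $t_0\ge1$ with $C_1t_0^{1-p}\le1/2$. Then
$$A\le A(t_0)+C_1(1+A^{1/p})+A/2 .$$
Since $p>1$, this bounds $A$ independently of $T$.
\end{proof}

For $\rho\ge1$ we have $\rho^{-\beta}t^p=n^p$ and $\rho^{-\beta}t\le n$. Hence (\ref{cut2}) and (\ref{conv}) give our main estimate:
\begin{equation}\label{main}
E_t\sum_{\s\in{\cal J}_\rho^k}e^{I(\s)}\le\big(C\rho^{-\beta}h(t/k)\big)^k\le\big(Ch(n/k)\big)^k .
\end{equation}

\begin{lemma}\label{lemfree}
The limit $\kappa=-\lim_{t\to\infty}t^{-1}\log Z(t)$ is finite, $e^{\kappa t}Z(t)\ge1$ for all $t$, and
$$\int_0^Te^{\kappa t}Z(t)\,dt\le CT^p,\qquad T\ge1 .$$
\end{lemma}

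\begin{proof}
By submultiplicativity the limit exists and $-\kappa=\inf_tt^{-1}\log Z(t)<\infty$. For $T\ge1$, Lemma \ref{lemconv} gives
$$\Big(\int_T^{2T}Z\Big)^2\le\int_{2T}^{4T}Z*Z\le C_2T^p\int_{2T}^{4T}Z .$$
So $F(T)=C_2^{-1}(2T)^{-p}\int_T^{2T}Z$ satisfies $F(2T)\ge F(T)^2$. In particular $F(2^l)\ge F(1)^{2^l}$, which shows that $\kappa<\infty$.

The inequality (\ref{conv}) is unchanged if $Z(t)$ is replaced by $e^{\kappa t}Z(t)$. After this replacement $F$ grows subexponentially, so $F(2T)\ge F(T)^2$ forces $F\le1$. Summing over dyadic intervals finishes the proof.
\end{proof}

From now on we replace $H_t$ by $H_t-\kappa t$. This affects neither $Q_t$, nor (H3), nor (\ref{conv}). With $U(T)=\int_0^TZ(t)\,dt$ we then have
\begin{equation}\label{norm}
Z\ge1,\qquad U(T)\le CT^p\quad(T\ge1).
\end{equation}
Integrating $Z(t)\le Z(u)Z(t-u)$ over $0\le u\le1$ gives also
\begin{equation}\label{local}
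Z(t)\le C\int_{t-1}^tZ(u)\,du,\qquad t\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{threst}]
By (\ref{norm}) and (\ref{local}), $1\le Z(t)\le Ct^p$ for $t\ge1$. In view of Lemma \ref{lemren} this is the first assertion. If $D_t\le D$, then $I(s)\ge ct^2(1+D)^{-\sigma}$ for every $s\in[t/3,2t/3]$. The second identity in (\ref{cut2}), with $k=1$, and (\ref{conv}) yield
$$Q_t\{D_t\le D\}\le Ct^{p-1}\exp\{-ct^2(1+D)^{-\sigma}\},$$
which gives the second assertion.
\end{proof}

\section{The size of the polymer}\label{sec4}

In the rest of the paper $\sigma<2$, and we put $\delta=1-\sigma/2>0$.

\subsection{Upper bounds}

Let $X^0$ be $X$ with its $1$-jumps removed. Let $\tau_0=0$ and $\tau_{i+1}=\inf\{s>\tau_i:|X^0_s-X^0_{\tau_i}|>1\}$. For a set of times $J$ and $\rho\ge1$ define
$$\ell_\rho(J)=2\,\#\{i\ge1:\tau_i\in J\}+\sum_{s\in J}|\Delta X_s|1_{\{1<|\Delta X_s|\le\rho\}},\qquad L(\rho)=\ell_\rho([0,t]).$$
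Since $|X^0_{\tau_{i+1}}-X^0_{\tau_i}|\le2$, for all $r<s$ we have
\begin{equation}\label{osc}
\Big|X_s-X_r-\sum_{r<u\le s}\Delta X_u1_{\{|\Delta X_u|>\rho\}}\Big|\le2+\ell_\rho((r,s]).
\end{equation}
Let $I_\rho$ be the value of $I(\s)$ when $\s$ lists all the $\rho$-jumps, with $I_\rho=0$ if there are none.

\begin{lemma}\label{lemup}
For $t,\rho\ge1$ and $y\ge\max\{1,n\}$,
$$Q_t\big\{N(\rho)+I_\rho+\rho^{-1}L(\rho)\ge Cy\big\}\le Ce^{-y}.$$
\end{lemma}

\begin{proof}
For a suitable $C'$ we have $Ch(x)\le\frac12e^{C'x}$ for all $x\ge0$. So the right side of (\ref{main}) is at most $2^{-k}e^{C'n}$. It follows that $Q_t\{N(\rho)\ge k\}\le2^{-k}e^{C'n}$ and, on summing over $k$, that $E_te^{I_\rho}\le2e^{C'n}$. This handles $N(\rho)$ and $I_\rho$.

For $1\le i\le\lceil\log_2\rho\rceil$, apply the bound for $N$ at the level $\max\{2^{-i}\rho,1\}$, with $2^{i\sigma/2}y$ in place of $y$. Outside an event of probability $Ce^{-y}$, the jumps with lengths in $(1,\rho]$ then have total length at most
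$$C\sum_{i\ge1}2^{1-i}\rho\,2^{i\sigma/2}y\le Cy\rho .$$
Here we used $\sigma<2$.

Finally, the $\tau_i$ form a renewal process with $\tau_1>0$ a.s. For $\lambda$ large, $\P\{\tau_k\le t\}\le e^{\lambda t}(\E e^{-\lambda\tau_1})^k\le e^{\lambda t-2k}$. Since $\E e^{-2H_t}\le e^{Ct}$ and $Z(t)\ge1$, the Cauchy--Schwarz inequality gives $Q_t\{\tau_k\le t\}\le e^{Ct-k}$. As $y\rho\ge\max\{t,y\}$, the lemma follows.
\end{proof}

\subsection{Long jumps must occur}

\begin{lemma}\label{lemlow}
There is a $B_0\ge1$ with the following property. Let $\rho\ge1$ and $n\ge B_0$, and divide $[0,t)$ into $w=\lfloor n/B_0\rfloor$ equal intervals, called blocks. Call a block empty if it contains no $\rho$-jump. Then
$$Q_t\{\text{at least $w/2$ blocks are empty}\}\le Ce^{-w}.$$
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $B_0$. The blocks have length $b=t/w\in[B_0m,2B_0m]$. Define $K>1$ by $K^{\delta\sigma}=36\cdot2^\sigma$, and put
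$$\rho_i=K^{-i}\rho,\qquad n_i=t\rho_i^{-\sigma/2}=K^{i\sigma/2}n .$$
Let $i_*$ be the largest $i$ with $\rho_i\ge1$. By Lemma \ref{lemup}, outside an event of probability $Ce^{-n}$,
\begin{equation}\label{Li}
L(\rho_i)\le Cn_i\rho_i=Cn\rho K^{-i\delta},\qquad0\le i\le i_* .
\end{equation}

For an empty block $J$, let $J^0=J$ and let $J^{i+1}$ be the middle third of $J^i$. The \emph{type} of $J$ is the least $i<i_*$ such that $J^{i+1}$ contains a $\rho_{i+1}$-jump. If there is no such $i$, the type is $i_*$. In either case, if $J$ has type $i$ then $J^i$ contains no $\rho_i$-jump.

If at least $w/2$ blocks are empty, then for some $i$ at least $w2^{-i-2}$ of them have type $i$. Let ${\cal E}_i$ be the event that this happens for a given $i$ and that (\ref{Li}) holds. On ${\cal E}_i$, by Markov's inequality, at least $k=\lceil w2^{-i-3}\rceil$ blocks $J$ of type $i$ satisfy $\ell_{\rho_i}(J)\le CB_02^iK^{-i\delta}\rho$. Since $K^{-i\delta}\rho\ge1$, (\ref{osc}) gives for these blocks
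$$1+\sup_{r,s\in J^i}|X_s-X_r|\le CB_02^iK^{-i\delta}\rho .$$
The interaction between the first and last thirds of $J^i$ is therefore at least
$$c(3^{-i}b)^2\big(B_02^iK^{-i\delta}\rho\big)^{-\sigma}\ge c_0B_0^{2-\sigma}4^i .$$
A cut in $J^{i+1}$ separates these two thirds. So if $\s$ consists of one time from $J^{i+1}$ for each of $k$ such blocks, then
\begin{equation}\label{bigI}
I(\s)\ge kc_0B_0^{2-\sigma}4^i .
\end{equation}

If $i<i_*$, such an $\s$ can be found in ${\cal J}^k_{\rho_{i+1}}$, and we apply (\ref{main}). If $i=i_*$, the set of such $\s$ has Lebesgue measure at least $(3^{-i-1}b)^k\ge3^{-(i+1)k}$. We then apply the second identity in (\ref{cut2}) together with (\ref{conv}), noting that $t\le n_{i_*+1}$. In both cases
$$Q_t({\cal E}_i)\le\big(C3^{i+1}h(n_{i+1}/k)\big)^k\exp\{-kc_0B_0^{2-\sigma}4^i\}.$$
Now $n_{i+1}/k\le CB_0(2K)^i$, so
$$Q_t({\cal E}_i)\le\exp\big\{-k\big[c_0B_0^{2-\sigma}4^i-C(1+i+\log B_0)\big]\big\}.$$
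If $B_0$ is large, this is at most $\exp\{-8k4^i\}\le\exp\{-2^iw\}$ for every $i$. Sum over $i$.
\end{proof}

In particular, for all $t,\rho\ge1$,
\begin{equation}\label{Nlow}
Q_t\{N(\rho)\le cn\}\le Ce^{-cn}.
\end{equation}
This reverses the inequalities of Section \ref{sec3}.

\begin{lemma}\label{lemrev}
For each $k\ge1$ there is a $C_k$ such that
\begin{equation}\label{rev}
Z(t)\le C_kt^{-kp}Z^{*(k+1)}(t),\qquad t\ge1 .
\end{equation}
Furthermore, $U(T)\asymp T^p$ for $T\ge1$.
\end{lemma}

\begin{proof}
By (\ref{Nlow}) we can fix $n$ so large that $Q_t\{N(\rho)\ge k\}\ge1/2$ whenever $t\ge n$ and $\rho=(t/n)^{2/\sigma}$. Then (\ref{cut2}) gives (\ref{rev}) for $t\ge n$. For $1\le t\le n$ it follows from the local bounds on $Z$.

Integrate the case $k=1$ over $[T,2T]$. If $u+v\le2T$ then $u\le T$ or $v\le T$, so
$$U(2T)-U(T)\le C_3T^{-p}U(T)U(2T).$$
Suppose that $C_3T^{-p}U(T)\le1/3$ for some $T\ge1$. Then $U(2T)\le\frac32U(T)$, and the supposition also holds at $2T$. By induction $U(2^lT)\le(3/2)^lU(T)$ for all $l$, which contradicts $Z\ge1$. Thus $U(T)\ge cT^p$. The upper bound is in (\ref{norm}).
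\end{proof}

\subsection{Proof of Theorem \ref{thsize}}

Write $r=t^{2/\sigma}$. By (\ref{main}), for $\rho\ge1$,
\begin{equation}\label{fact}
E_t\binom{N(\rho)}k\le\big(C(r/\rho)^\beta\big)^k .
\end{equation}
For the upper bound in (\ref{uppertail}) we may take $a$ large. By (\ref{fact}) and Lemma \ref{lemup}, each of the events
$$N(ar/2)\ge1,\qquad N(\sqrt a\,r)\ge2,\qquad L(\sqrt a\,r)\ge ar/4$$
has probability at most $Ca^{-\beta}$. If none occurs, (\ref{osc}) gives $D_t\le ar/2+ar/4+2\le ar$.

For the lower bound let $\rho=C_4ar$, and use (\ref{cut}) with $k=1$. For fixed pieces we have $X_t=y+x$, where $x$ is the jump and $y$ is fixed. The set $\{x:|x+y|\le ar\}$ has $j_\rho$-mass at most $CC_4^{-d}\rho^{-\beta}$. If $C_4$ is large, this is less than half the right side of (\ref{insert}). So, by (\ref{rev}),
$$E_t\big[N(\rho);\,|X_t|>ar\big]\ge c\rho^{-\beta}\frac{(Z*Z)(t)}{Z(t)}\ge ca^{-\beta}.$$
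Since $E_tN(\rho)^2\le Ca^{-\beta}$ by (\ref{fact}), the Cauchy--Schwarz inequality completes the proof of (\ref{uppertail}).

For (\ref{lowertail}) take $\rho=\ep^{d/(2d+2\beta)}r\ge1$. By (\ref{cut}) and (\ref{conv}),
$$E_t\big[N(\rho);\,|X_t|\le\ep r\big]\le Ct^p\rho^{-d-\beta}(\ep r)^d=C\ep^{d/2}.$$
Here $n=(r/\rho)^{\sigma/2}$ is a negative power of $\ep$, so (\ref{Nlow}) gives $Q_t\{N(\rho)=0\}\le C\ep^{d/2}$. Adding the two bounds proves (\ref{lowertail}). \qed

\subsection{Proof of Theorem \ref{thgeom}}

Cut the path at all of its $N=N(\rho)$ $\rho$-jumps, and let $\xi_0,\dots,\xi_N$ be the pieces in their actual positions. Thus $\xi_i=z_i+Y_i$, where $z_i$ is the starting point. Write $z_i'$ for the endpoint of $\xi_i$, defined as a left limit, and $u_i$ for its duration. Write $I(\xi_i,\xi_l)$ for the interaction of two pieces, so that $I_\rho=\sum_{i<l}I(\xi_i,\xi_l)$.

Let $B$ be a large constant. For $1\le i\le N-1$ we call $z'_{i-1}$ the \emph{center} of $i$. We call $i$ \emph{regular} if $m/B\le u_i\le Bm$ and both the piece $\xi_i$ and the point $z_{i+1}$ lie within distance $B\rho$ of the center. We call $i$ \emph{good} if, in addition, $\sum_{l\ne i}I(\xi_i,\xi_l)\le B$. By (H2) and $m^2=\rho^\sigma$, if $D\ge1$ and two regular indices $i\ne l$ have centers within distance $D\rho$, then
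\begin{equation}\label{pair}
I(\xi_i,\xi_l)\ge cD^{-\sigma},
\end{equation}
where $c$ depends on $B$.

\begin{lemma}\label{lemgood}
If $B$ is large enough, then for $t,\rho\ge1$,
$$Q_t\{\text{fewer than $cn$ indices are good}\}\le Ce^{-cn}.$$
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Apply Lemma \ref{lemlow}, and Lemma \ref{lemup} at the levels $\rho$ and $B\rho/3$. Outside an event of probability $Ce^{-cn}$, with $c$ depending on $B$, fewer than half of the $w$ blocks are empty and
$$N+1+I_\rho+\rho^{-1}L(\rho)\le Cn,\qquad N(B\rho/3)\le C(1+nB^{-\sigma/2}).$$
Here and in the rest of the proof $C$ does not depend on $B$.

Let $b\le2B_0m$ be the block length. A piece of duration at least $10b$ spends at least $4/5$ of its time in empty blocks, so these pieces have total duration at most $5t/8$. The pieces of duration less than $m/B$ have total duration at most $Ct/B\le t/8$. Hence at least $t/(40b)=w/40$ pieces have duration in $[m/B,10b]\subset[m/B,Bm]$.

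From these discard $\xi_0$ and $\xi_N$, the pieces adjacent to a $(B\rho/3)$-jump, the pieces of diameter greater than $B\rho/3$, and the pieces with $\sum_{l\ne i}I(\xi_i,\xi_l)>B$. By (\ref{osc}) the diameters of all the pieces add up to at most $Cn\rho$. So each of the last two classes has at most $Cn/B$ members, and we discard at most $C(1+nB^{-\sigma/2})$ pieces in all. If $B$ and $n$ are large, at least $w/80$ pieces remain, and their indices are good.
\end{proof}

We now finish the proof of Theorem \ref{thgeom}, in which we may take $n$ large. The bounds on $N(\rho)$ are Lemma \ref{lemup} and (\ref{Nlow}). To bound $M(\rho)$ from above, cut $[0,t]$ at the $\rho$-jumps and at the times where $\lfloor\ell_\rho([0,s])/\rho\rfloor$ changes. This gives at most $1+N(\rho)+L(\rho)/\rho$ intervals. By (\ref{osc}) the image of each has diameter at most $3\rho$. So $M(\rho)\le Cn$ with the required probability.

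For the lower bound, suppose that there are $G\ge cn$ good indices and that $I_\rho\le Cn$. Take a cover by $M(\rho)$ balls of radius $\rho$, and assign each good $i$ to a ball containing $z_i$. At least $\frac12(G^2/M(\rho)-G)$ pairs are assigned to a common ball. By (\ref{pair}) each such pair contributes at least $c$ to $I_\rho$. Thus $G^2/M(\rho)\le G+Cn$, and $M(\rho)\ge cn$. \qed

\section{The partition function}\label{sec5}

We know that $U(T)\asymp T^p$. To get a pointwise estimate we must exclude oscillations of $Z$. For $T\ge1$ let
$$W=\int_0^\infty e^{-t/T}W_t\,dt,$$
a measure on paths of arbitrary duration. By Lemma \ref{lemrev} its total mass $\chi_T$ satisfies $\chi_T\asymp T^p$. Let $\Q=W/\chi_T$ and let $\tau$ be the duration of the path. Then $\tau$ has density $e^{-t/T}Z(t)/\chi_T$, and given $\tau=t$ the path has law $Q_t$.

\begin{lemma}\label{lemfour}
There is a $\theta_0\in(0,1]$ such that, for $T\ge1$ and $|\theta|\le\theta_0$,
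$$\big|\Q[e^{\ii\theta\tau}]\big|\le C(1+T|\theta|)^{-1/12}.$$
\end{lemma}

\begin{proof}
Put $m=1/|\theta|$, $\rho=m^{2/\sigma}$ and $\Lambda=T/m$. We may assume that $\Lambda$ is large.

\medskip\noindent{\it Step 1: two families of test pieces.}
For $e\in\{1,3\}$, let ${\cal T}_e$ be the set of paths with diameter at most $\rho$ and duration in $[\ep^{e+1}m,\ep^em]$. Fix $\ep\in(0,1/2)$ so small that $U(x)-U(\ep x)\ge cx^p$ whenever $\ep x\ge1$, and that $Q_u\{D_u\le\rho\}\ge1/2$ for $1\le u\le\ep m$. This is possible by Lemma \ref{lemrev} and (\ref{uppertail}). Let $\theta_0=\ep^4$. Then
\begin{equation}\label{test}
W({\cal T}_e)\ge cm^p,\qquad e=1,3 .
\end{equation}
Fix $B\ge\max\{11,\ep^{-4}\}$ for which Lemma \ref{lemgood} holds. From here on constants may depend on $\ep$ and $B$.

\medskip\noindent{\it Step 2: choice of the pieces to be resampled.}
Cut the path at its $N$ $\rho$-jumps. Let $K=\lfloor\Lambda^{1/12}\rfloor$ and $D=K^{3/\sigma}$. Given the path, if $N\ge2$, choose $K$ indices independently and uniformly from $\{1,\dots,N-1\}$. Let $S$ be the set of chosen indices that are regular. Consider the following events, all of which are taken to fail if $N<2$:
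\begin{itemize}
\item[(a)] any two of the $K$ chosen indices differ by at least $2$;
\item[(b)] the centers of any two members of $S$ are more than $D\rho$ apart;
\item[(c)] at least $c_1K$ of the chosen indices are good.
\end{itemize}
We claim that if $c_1$ is small, all three hold with probability at least $1-C/K$.

Indeed, $n=\tau/m$ is at least $\Lambda^{1/2}$ except with probability at most $U(m\Lambda^{1/2})/\chi_T\le C\Lambda^{-p/2}$. Given $\tau$, Lemmas \ref{lemup} and \ref{lemgood} show that, except with probability $Ce^{-cn}$, we have $N+I_\rho\le Cn$ and at least $cn$ good indices. On this event, by (\ref{pair}), at most $CnD^\sigma$ pairs of regular indices have centers within distance $D\rho$. So (a) or (b) fails with conditional probability at most $CK^2D^\sigma/n=CK^5/n\le C/K$. By the binomial tail bound, (c) fails with conditional probability at most $e^{-cK}$. This proves the claim.

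\medskip\noindent{\it Step 3: conditioning.}
Let $W^\rho$ be the restriction of $W$ to paths without $\rho$-jumps. Apply (\ref{cut}) with $k=N$, integrate over $t$, and change variables from the jumps $x_i$ to the starting points $z_i$. This shows that on $\{N(\rho)=N\}$ the measure $W$ is
$$\exp\Big\{-\sum_{i<l}I(\xi_i,\xi_l)\Big\}\prod_{i=1}^Nj_\rho(z_i-z'_{i-1})\,dz_i\prod_{i=0}^NW^\rho(dY_i).$$
Let ${\cal F}$ be generated by $N$, the chosen indices, the set $S$, and the positioned pieces $\xi_l$, $l\notin S$. Whether $i$ is regular depends only on $\xi_{i-1},\xi_i,\xi_{i+1}$. Hence the event that (a) and (b) both hold is ${\cal F}$-measurable. On it, the conditional law of $(\xi_i)_{i\in S}$ is proportional to $e^{-I_S}\prod_{i\in S}\nu_i$. Here $I_S$ is the sum of the interactions among the pieces indexed by $S$, and for a piece $\xi=z+Y$ with endpoint $z'$,
$$\nu_i(d\xi)=1_{\{i\text{ regular}\}}\,j_\rho(z-z'_{i-1})\,j_\rho(z_{i+1}-z')\,e^{-\Phi(\xi)}\,dz\,W^\rho(dY),\qquad\Phi(\xi)=\sum_{l\notin S}I(\xi,\xi_l).$$
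By (b) and regularity, on the support of $\prod\nu_i$,
$$0\le I_S\le CK^2(Bm)^2\big((D-2B)\rho\big)^{-\sigma}\le C/K .$$
Let $\phi_i$ be the modulus of the characteristic function at $\theta$ of the duration of $\xi$ under the normalized measure $\nu_i$. Since $\tau$ is the sum of the durations of the pieces, when (a) and (b) hold we get
\begin{equation}\label{cond}
\big|\Q[e^{\ii\theta\tau}\mid{\cal F}]\big|\le\prod_{i\in S}\phi_i+C/K .
\end{equation}

\medskip\noindent{\it Step 4: if (a) holds and $i\in S$ is good, then $\phi_i\le1-c$.}
Put $\omega=\rho^{-d-2\beta}m^p$. The total mass of $\nu_i$ is at most $C\rho^d\rho^{-2d-2\beta}U(Bm)\le C\omega$. The set
$$O=\{z:\ \rho<|z-z'_{i-1}|\le10\rho,\ \ |z-z_{i+1}|>2\rho\}$$
has volume at least $c\rho^d$. If $z\in O$ and $Y\in{\cal T}_1\cup{\cal T}_3$, then $Y$ has no $\rho$-jump, the piece $z+Y$ makes $i$ regular, and both connecting jumps have length in $(\rho,2B\rho]$. So both factors $j_\rho$ in $\nu_i$ are at least $c\rho^{-d-\beta}$.

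Let $\mu$ be the occupation measure of the pieces $\xi_l$, $l\notin S$, and put
$$\Psi=m\int(\rho+|x-z'_{i-1}|)^{-\sigma}\,\mu(dx).$$
The actual piece $\xi_i$ has duration at least $m/B$ and stays within $B\rho$ of $z'_{i-1}$. Since $i$ is good, the lower bound in (H2) gives $c\Psi\le\Phi(\xi_i)\le B$. By the upper bound in (H2) and $\sigma<d$, every $Y\in{\cal T}_1\cup{\cal T}_3$ satisfies
$$\int_O\Phi(z+Y)\,dz\le C\rho^d\Psi\le C\rho^d .$$
Jensen's inequality and (\ref{test}) now show that $\nu_i\{Y\in{\cal T}_e\}\ge c\omega$ for $e=1,3$.

Consequently two independent durations $u,u'$ drawn from the normalized $\nu_i$ satisfy $\ep^2-\ep^3\le|\theta(u-u')|\le\ep$ with probability at least $c$. As $\phi_i^2$ is the mean of $\cos\theta(u-u')$, we obtain $\phi_i\le1-c$.

\medskip
When (a), (b) and (c) hold, the right side of (\ref{cond}) is thus at most $e^{-cK}+C/K$. Together with Step 2 this gives $|\Q[e^{\ii\theta\tau}]|\le C/K$.
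\end{proof}

\begin{proof}[Proof of Theorem \ref{thZ}]
With the normalization (\ref{norm}), we must show that $Z(t)\asymp t^{p-1}$. It suffices to do this for large $t$.

Esseen's inequality \cite[Chapter III]{Pe} states that a random variable with characteristic function $\psi$ lies in a given interval of length $1/\theta_0$ with probability at most $C\theta_0^{-1}\int_{-\theta_0}^{\theta_0}|\psi|$. Take $T=t$, and apply it to the sum of $13$ independent copies of $\tau$. This sum has density $e^{-u/t}Z^{*13}(u)/\chi_t^{13}$, so Lemma \ref{lemfour} gives
$$\int_{t-1}^tZ^{*13}(u)\,du\le Ct^{13p}\int_\R(1+t|\theta|)^{-13/12}\,d\theta\le Ct^{13p-1}.$$
By (\ref{local}), and (\ref{rev}) with $k=12$, we conclude that $Z(t)\le Ct^{p-1}$.

For the lower bound, consider for $T\ge1$ the probability density
$$f(x)=\frac{TZ(Tx)}{U(T)},\qquad0\le x\le1 .$$
By the upper bound just proved and Lemma \ref{lemrev}, $f\le C_0$ with $C_0$ independent of $T$. Its mean $\bar x$ therefore lies in $[1/(2C_0),1]$. Let $k_0$ be given by Lemma \ref{lemllt} below. For $t\ge k_0$ take $T=t/k_0$ and $k=\lceil k_0/\bar x\rceil$. Then $k_0\le k\le2C_0k_0+1$ and $|k_0-k\bar x|\le1$, so $f^{*k}(k_0)\ge c$. Hence
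$$Z^{*k}(t)\ge U(T)^kT^{-1}f^{*k}(k_0)\ge ct^{kp-1}.$$
By Lemma \ref{lemconv}, $Z^{*k}(t)\le Ct^{(k-1)p}Z(t)$. Thus $Z(t)\ge ct^{p-1}$.
\end{proof}

\section{Scaling limits}\label{sec6}

\begin{proof}[Proof of Corollary \ref{corlim}]
Fix $0<\ep\le1$. For $t$ large let $\rho=\ep t^{2/\sigma}$, so that $n=\ep^{-\sigma/2}$. Let $S^\ep$ be the step function formed by those jumps of the rescaled path that are longer than $\ep$. By (\ref{osc}) and Lemma \ref{lemup},
\begin{equation}\label{approx}
Q_t\Big\{\sup_{s\le1}\big|t^{-2/\sigma}X_{ts}-S^\ep_s\big|>C\ep^{\delta}\Big\}\le Ce^{-n}.
\end{equation}
The number and the lengths of the steps of $S^\ep$ are tight, by Lemma \ref{lemup} and (\ref{uppertail}).

Let $1/t\le\lambda\le1$. Consider the expected number of steps within time $\lambda$ of $0$ or $1$, and the expected number of pairs of steps within time $\lambda$ of each other. By (\ref{cut}) and the estimate $Z(u)\asymp(1+u)^{p-1}$, both are at most $C_\ep t^{-p}U(\lambda t)\le C_\ep\lambda^p$. So $S^\ep$ is $J_1$-tight as $t\to\infty$. By (\ref{approx}), so is the rescaled path.

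Now take a subsequential limit. For all but countably many $\ep$, the extraction of the jumps longer than $\ep$ is almost surely $J_1$-continuous at the limit path. The closed range of a path depends continuously on the path in the Hausdorff metric. Hence (\ref{approx}) and the bounds of Theorem \ref{thgeom} pass to the limit, with changed constants.

Apply the Borel--Cantelli lemma along admissible values $\ep_l\in[2^{-l},2^{1-l}]$. Almost surely, $S^{\ep_l}$ converges uniformly to the path. Moreover, for all small $\ep$, both the number of jumps longer than $\ep$ and the $\ep$-covering number of the range are comparable to $\ep^{-\sigma/2}$. Since $\sigma/2<1$, the jumps are absolutely summable.
\end{proof}

\section{Appendix: A uniform local limit estimate}

The following is a form of the classical local limit theorem. We include the proof because we need uniformity in $f$.

\begin{lemma}\label{lemllt}
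For each $C_0$ there are $k_0\ge2$ and $c>0$ with the following property. If $f\le C_0$ is a probability density on $[0,1]$ with mean $\bar x$, then $f^{*k}(k\bar x+y)\ge ck^{-1/2}$ for all $k\ge k_0$ and $|y|\le1$.
\end{lemma}

\begin{proof}
Let $\psi(\theta)=\int e^{\ii\theta(x-\bar x)}f(x)\,dx$. The variance $v$ of $f$ lies in $[1/(12C_0^2),1]$. The symmetrization of $f$ is supported in $[-1,1]$ and bounded by $C_0$. The set of $x\in[-1,1]$ for which $\theta x$ is within $\ep\min\{1,|\theta|\}$ of $2\pi{\mathbb Z}$ has measure at most $C\ep$. Taking $\ep$ small gives
$$|\psi(\theta)|\le\exp\{-c\min(1,\theta^2)\}.$$
By Plancherel's theorem, $\int|\psi|^2\le2\pi C_0$. In the inversion formula
$$\sqrt k\,f^{*k}(k\bar x+y)=\frac1{2\pi}\int e^{-\ii\theta y/\sqrt k}\,\psi(\theta/\sqrt k)^k\,d\theta,$$
the range $|\theta|>\sqrt k$ therefore contributes at most $C\sqrt k\,e^{-c(k-2)}$. On the remaining range the integrand is bounded by $e^{-c\theta^2}$. Since $\psi(\theta)=1-v\theta^2/2+O(|\theta|^3)$ uniformly in $f$, the difference between the integrand and $e^{-v\theta^2/2}$ tends to zero, uniformly in $f$, in $|y|\le1$ and in bounded $\theta$. So the left side equals $(2\pi v)^{-1/2}+o(1)$, uniformly in $f$ and $y$.
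\end{proof}

\end{document}
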